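\documentclass[aps,prl]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Microscopic Selection of Viscous Fingers of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an arbitrarily small anisotropic surface tension can select a
Saffman-Taylor finger of any width. For each $\lambda$ between 0 and 1 and
every sufficiently small surface tension, we construct an explicit steady
finger that fills exactly a fraction $\lambda$ of the channel. The anisotropy
that supports it can be taken arbitrarily close to the mesoscopic law of
Kessler and Levine. We prove that the finger is linearly stable to symmetric
perturbations, which relax at a rate bounded below independently of the
surface tension. Selection of a prescribed width, previously inferred for
$\lambda<1/2$ from simulations and solvability theory, is thus established at
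the level of linear stability for narrow and wide fingers alike.
\end{abstract}

\maketitle

What fixes the width of a viscous finger has been argued about for decades.
Without surface tension, Saffman and Taylor \cite{st} found a steady finger
for every fraction $\lambda$ of the channel, although their experiments
singled out $\lambda=1/2$. Microscopic solvability theory \cite{solv}
attributes the choice to the small-scale cutoff, while several authors
\cite{macro} have sought a macroscopic rule that makes no reference to it.
Kessler and Levine \cite{kl} distinguished between these views by changing the
form of the cutoff and observing that the simulated pattern changed with it.
Here we prove that the cutoff, however small, can be chosen so as to produce a
linearly stable finger of any prescribed width.

The viscous fluid fills the part of the channel $|x|<\pi$ above the interface
$y(x)$. Its pressure is harmonic, and its velocity $-\nabla p$ tends to
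$\hat y$ far ahead. As in Ref.\ \cite{kl}, all flows are symmetric about
$x=0$, so they extend periodically in $x$. On the interface
\begin{equation}\label{bc}
p=-\gamma\,\sigma(\theta)\,\kappa ,
\end{equation}
where $\tan\theta=y_x$, $\kappa=-y_{xx}/(1+y_x^2)^{3/2}$, and $\sigma>0$ is
the anisotropic stiffness. The mesoscopic law of Ref.\ \cite{kl},
$p\propto y_{xx}/(1+\delta+y_x^2)^{3/2}$, corresponds to
\begin{equation}\label{meso}
\sigma_\delta(\theta)=\frac{2\lambda\nu^2}{(\nu^2\cos^2\theta+\sin^2\theta)^{3/2}},
\qquad \nu=\sqrt{1+\delta},\qquad \lambda=\frac1{1+\nu},
\end{equation}
with a normalization chosen for later convenience. A solvability argument,
checked by simulation at $\delta=1$, gave the last expression as the selected
width and led to the conclusion that any $\lambda<1/2$ can be obtained.
Numerical and asymptotic methods have also been applied to crystalline
anisotropy, which narrows the finger \cite{aniso}, to anisotropy of the adverse
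sign \cite{combescot}, to the loss of narrow fingers in a time of order one
\cite{siegel}, and to linear stability \cite{stab}. The rigorous results that
we know for fingers at small cutoff concern steady states with isotropic
surface tension \cite{xt} or kinetic undercooling \cite{xie}; the analogous
branches of bubbles were constructed only recently \cite{bgg}.

Our result is the following. Fix any $0<\lambda<1$ and $\epsilon>0$. Let
$U=1/\lambda$, and let $\delta>-1$ be given by Eq.\ (\ref{meso}).
{\em For every sufficiently small $\gamma>0$ there is an even stiffness
$\sigma$, analytic for $|\theta|<\pi/2$ and continuous up to the end points,
with $|\sigma/\sigma_\delta-1|<\epsilon$, that has two properties.

(i) There is a convex steady finger of width exactly $\lambda$ and speed $U$.

(ii) Under the linearized dynamics in the frame of this finger, every symmetric
normal displacement $n$ with $e^{y/9}n\in L^2$ relaxes to a rigid translation
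$n_\infty$:}
\begin{equation}\label{decay}
\|e^{y/9}[n(t)-n_\infty]\|_{L^2}\le C_\gamma\,e^{-Ut/10}\,\|e^{y/9}n(0)\|_{L^2}.
\end{equation}
The tail lies at $y\to-\infty$, so all bounded perturbations are included. The
stiffness depends on $\gamma$, but it lies within $O(\gamma)$ of a function
fixed by $\lambda$ and $\epsilon$. Below, constants without a subscript
$\gamma$ are independent of $\gamma$ and of the growth rate of any mode, except
in statements about the decay of a single given mode.

We construct the finger by prescribing the pressure on it and reading off
$\sigma$ afterwards. This is possible because the shape depends linearly on the
boundary pressure, a fact familiar from the conformal formulation of the steady
problem \cite{tanveer}. Let $z=x+iy$ be the image of the half strip
$|\re w|<\pi$, $\im w>0$, and put $s=-i\tan(w/2)$, so that
$\partial_w=-\frac i2(1-s^2)\partial_s$. The fluid then corresponds to the half
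plane $\re s\ge0$ cut along $s\ge1$, which we call $D$. The interface is
$s=-i\tau$ with $\tau$ real, the tip is $s=0$, the far fluid is $s=1$, and the
walls $x=\pm\pi$ are the banks $s\mp i0$ of the cut. Given a density
$\rho\ge0$, set
\begin{equation}\label{finger}
\Phi(s)=\frac2\pi\int_1^\infty\frac{\rho(\xi)\,d\xi}{\xi+s},\qquad
W=w+i\gamma\Phi,\qquad
z=\lambda W+2i(1-\lambda)\ln\cos\frac w2 .
\end{equation}
Then $z_w=\lambda(W_w+\nu s)$. We take $W$ as the complex potential,
$p=-\im W$. The walls are streamlines, and $dW/dz\to1$ far ahead. On the
interface $\re W=Ux$, which is the kinematic condition for translation at speed
$U$, and $x$ runs from $-\pi\lambda$ to $\pi\lambda$. The pressure there is
\begin{equation}\label{P}
p=-\gamma P,\qquad
P(s)=\frac{\Phi(s)+\Phi(-s)}2=\frac2\pi\int_1^\infty\frac{\xi\rho(\xi)\,d\xi}{\xi^2-s^2}.
\end{equation}
Provided that the map is univalent and $\kappa>0$, we therefore have an exact
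solution with $\sigma=P/\kappa$. From now on $p$ denotes the analytic
continuation of the boundary pressure (\ref{P}).

To see which density to use, note that for $\gamma=0$ Eq.\ (\ref{finger}) is
the Saffman-Taylor finger, for which
\begin{equation}
\tan\theta=-\nu\tau,\qquad
\kappa_0=\frac{\nu}{2\lambda}\,\frac{1+\tau^2}{(1+\nu^2\tau^2)^{3/2}},\qquad
\sigma_\delta\kappa_0=(1+\tau^2)^{-1/2}.
\end{equation}
The last function is Eq.\ (\ref{P}) with the density $(\xi^2-1)^{-1/2}$. We
round off its edge. Let $\rho_0$ be smooth, zero for $\xi\le s_0$ and positive
beyond, equal to $e^{-1/(\xi-s_0)}$ just above $s_0$, and equal to $1/\xi$ for
$\xi\ge\xi_1$. The edge $s_0>1$ will be fixed below, close to 1. Call the
corresponding function (\ref{P}) $P_0$. Since
$\xi/(\xi^2+\tau^2)\le(1+\tau^2)^{-1/2}$, we have
$|P_0/(\sigma_\delta\kappa_0)-1|<\epsilon/2$ on the whole interface once
$\rho_0$ is close enough to $(\xi^2-1)^{-1/2}$ in $L^1$. Finally we take
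\begin{equation}\label{rho}
\rho(\xi)=\rho_0(\xi)\,\xi^\eta,\qquad \eta=\gamma/\pi .
\end{equation}
The small power keeps pressure and curvature proportional far down the tail.

We now estimate this solution on all of $D$, banks included. Let $O(\gamma)$
stand for a function that is uniformly of order $\gamma$ on $D$, together with
each of its derivatives $[(1+s)\partial_s]^m$. We claim that
\begin{equation}\label{est}
W_w(\pm s)=(1+s)^\eta[1+O(\gamma)],\qquad P=(1+s)^\eta P_0[1+O(\gamma)].
\end{equation}
First, $P_0$ has no zeros. Indeed $\im P_0$ has the sign of $\im s^2$, we have
$P_0>0$ for real $s^2\le s_0^2$, and $\im P_0=\mp\rho_0$ on the banks. For
$|s|\le2\xi_1$ the claim then follows from the smoothness of $\rho$ and from
$W_w=1+\frac\gamma2(1-s^2)\Phi_s$. For larger $|s|$ we use
$\int_0^\infty\xi^{\eta-1}d\xi/(\xi+s)=\pi s^{\eta-1}/\sin\pi\eta$ and subtract
the range $\xi<\xi_1$ to get
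\begin{equation}\label{large}
\gamma\Phi=\frac{2\pi\eta}{\sin\pi\eta}\,s^{\eta-1}-\frac2s+\frac\gamma s\,B(1/s),
\end{equation}
where $B$ is analytic for $|s|>\xi_1$ and smooth in $\eta$ down to $\eta=0$.
Hence $W_w=1+(1-s^{-2})\{[1+O(\gamma)]s^\eta-1+O(\gamma)\}$, which is
$s^\eta[1+O(\gamma)]$. Replacing $s$ by $-s$ only multiplies $s^\eta$ by
$e^{\pm i\pi\eta}$. In $P$ the terms in $1/s$ cancel, leaving
$(is)^{\eta-1}/\cos(\pi\eta/2)$ for $\im s<0$, plus a term of order $s^{-2}$
that is smooth in $\eta$. This proves Eq.\ (\ref{est}).

It follows that $z_w=\lambda(1+\nu s)[1+O(\gamma)]$ and $\re z_w>0$, so the map
is univalent. Let $S(z)$ be the Schwarz function, equal to $\bar z$ on the
interface, and let primes denote $z$ derivatives. Since $S'=z_w(-s)/z_w(s)$,
\begin{equation}\label{S}
S'+1=\frac{2(1+s)^\eta}{1+\nu s}[1+O(\gamma)],\qquad
\partial_sS'=-\frac{2\nu(1+s)^\eta}{(1+\nu s)^2}[1+O(\gamma)].
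\end{equation}
On the interface $S'=e^{-2i\theta}$, so
$\theta_w=(1-s^2)\partial_sS'/(4S')$. This gives
\begin{equation}
\kappa=\kappa_0|1+s|^\eta[1+O(\gamma)],\qquad
\tan\theta=-\nu\tau|1+s|^{-\eta}[1+O(\gamma)].
\end{equation}
The finger is thus convex, and
$\sigma=P/\kappa=(P_0/\kappa_0)[1+O(\gamma)]$ is an analytic function of
$\theta$. By Eq.\ (\ref{large}) it has a limit $\sigma_\infty$ down the tail.
The $\tau$ derivative of $P_0/\kappa_0$ decays like $\tau^{-2}$, so replacing
$\tau$ by $-\nu^{-1}\tan\theta$ changes this function only by $O(\gamma)$. We
conclude that $|\sigma/\sigma_\delta-1|<\epsilon$ for small $\gamma$, and (i)
is proved.

We turn to stability, and first reduce (ii) to a statement about normal modes.
With $\ell$ the arclength and $v$ the tangential fluid velocity in the frame of
the finger, the linearized equation is
\begin{equation}\label{real}
n_t={\cal L}n=-(vn)_\ell+{\cal G}\left[Un\cos\theta+\gamma(\sigma n_\ell)_\ell
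+\gamma\sigma\kappa^2n\right],
\end{equation}
where ${\cal G}$ takes the boundary values of a harmonic function to minus its
normal derivative. In the coordinate $r$ defined by $\tau=\sinh r$ the fluid is
a strip of width $\pi/2$, and $|z_r|{\cal G}$ is the Fourier multiplier
$k\tanh(\pi k/2)$. This is analytic for $|\im k|<1$, so it is compatible with
the weight $e^{y/9}\sim e^{-2(1-\lambda)|r|/9}$. By the estimates above,
$|z_r|$ and $\sigma$ are bounded below, and all the coefficients have bounded
derivatives and converge as $|r|\to\infty$. Thus ${\cal L}$ is uniformly
elliptic and dissipative at third order, and it generates an analytic
semigroup. The operator $\mu-{\cal L}$ is Fredholm except on the dispersion
curve of the flat tail,
\begin{equation}
\mu=iUk-\gamma\sigma_\infty k^3\tanh[\pi(1-\lambda)k],\qquad \im k=1/9,
\end{equation}
where $\re\mu\le-U/9+C\gamma$. It is invertible for large real $\mu$, so the
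spectrum in $\re\mu\ge-U/10$ consists of isolated eigenvalues of finite
multiplicity. The corresponding modes, their velocity fields and all their
derivatives grow at most like $e^{|y|/9}$ down the tail. Equation
(\ref{decay}) follows \cite{henry} if the only such eigenvalue is a simple zero
belonging to the translation $n=\cos\theta$.

To show this we continue the modes into the fluid. The equations of motion are
equivalent to $S_t=-2iW'+2p'$ on the interface \cite{howison}. Indeed,
$S_t=-2iV_ne^{-i\theta}$ and $e^{i\theta}W'=V_n-ip_\ell$, where $V_n$ is the
normal velocity. For the steady finger this reads
\begin{equation}\label{steady}
S'+1=2\lambda(W'+ip').
\end{equation}
By Eq.\ (\ref{bc}), $p=\frac i2\gamma\sigma e^{3i\theta}S''$ is the $z$
derivative of a function of $S'$. Its variation is therefore
$(p\,\delta S'/S'')'$. A displacement $ne^{\mu t}$ changes $S$ by
$-2iYe^{\mu t}$, where $Y=ne^{-i\theta}$, and we obtain
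\begin{equation}\label{ode}
\mu Y+bY_T=iUY'+G-i(aY')'',\qquad a=\frac{2ip}{S''}.
\end{equation}
Here $G$, the perturbation of $W'$, is analytic and periodic in the fluid and
vanishes far ahead. The function $Y_T=(S'+1)/2$ is the translation mode. A
normal mode has $b=0$, but we allow any constant $b$. This covers a possible
Jordan chain at $\mu=0$, and it leaves us free to add multiples of $Y_T$ to
$Y$. Put $u=z_wY$, which equals $n|z_w|$ on the interface, and
$h=4/(1+s)^2$. For the translation, $u=x_w$ and
$\int x_wh\,dw=2\pi\lambda+O(\gamma)$, so we may impose
\begin{equation}\label{norm}
\int_{-\pi}^{\pi}u\,h\,dw=0 .
\end{equation}
It remains to prove that $\re\mu\ge-U/10$ forces $Y=0$ and $b=0$.

The coefficient in Eq.\ (\ref{ode}) is known throughout $D$. From Eqs.\
(\ref{est}) and (\ref{S}),
\begin{equation}\label{a}
a=\frac{4\gamma Pz_w}{(1-s^2)\,\partial_sS'}=\gamma a_0[1+O(\gamma)],\qquad
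a_0=\frac{2\lambda(1+\nu s)^3P_0}{\nu(s^2-1)} .
\end{equation}
It has neither zeros nor poles between the walls. Hence Eq.\ (\ref{ode}), read
as an ordinary differential equation, continues $Y$ analytically to the whole
fluid and smoothly up to the walls. Down the tail, $a$ and $1/a$ are bounded
for fixed $\gamma$, and each point lies within a distance $\pi$ of the
interface. So $Y$ and its derivatives remain $O(e^{|y|/9})$ there. Far ahead,
$|a|$ grows like $e^y$. With $g=aY'$, the equation gives
$g''=O(1+|Y|+e^{-y}|g|)$. Integrating upward from a large value of $y$, and
using the integrability of $y^2e^{-y}$, we find that $Y$ is bounded and that
its derivatives are $O(y^2e^{-y})$.

The unknown function $G$ takes the same values on the two walls, so it can be
eliminated by comparing them. On $x=\pm\pi$ write $Y=A\pm iJ$ and
$a=\gamma(\alpha\mp i\beta)$, with $\alpha$ and $\beta$ real. Since $W'$ is
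real on the walls and $\im p=\gamma\rho$ on $x=\pi$, Eq.\ (\ref{steady}) gives
$\im S'=2\lambda\gamma\rho_y$ there. Subtracting the two copies of Eq.\
(\ref{ode}), we get
\begin{equation}\label{wall}
\mu J+b\lambda\gamma\rho_y=UJ_y+\gamma(\alpha J_y-\beta A_y)_{yy}.
\end{equation}
The ill-posed part of the dynamics has become pure transport toward the tail.
The jump $J$ and its derivatives are $O(y^2e^{-y})$ as $y\to+\infty$ and
$O(e^{|y|/9})$ as $y\to-\infty$. The norm
\begin{equation}
\|J\|^2=\int_{-\infty}^\infty e^{y/4}|J|^2dy
\end{equation}
is therefore finite, and no boundary terms arise when we integrate by parts
with this weight.

The jump controls everything else. On the interface $u$ is even in $s$, so it
extends to an analytic function of $s^2$ in the plane cut along $s^2\ge1$. This
function is bounded near $s^2=1$. Because $y+2(1-\lambda)\ln|s|$ is bounded in
the tail, it is $O(|s|^{11/9})$ at infinity. Cauchy's formula then gives
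\begin{equation}\label{cauchy}
u(s)=u(0)-\frac2\pi\int_1^\infty\frac{z_w(\xi)J(\xi)\,s^2}{\xi(\xi^2-s^2)}\,d\xi .
\end{equation}
On the interface this implies $|u-u(0)|\le C\tau^2\|J\|$, and Eq.\
(\ref{norm}) yields $|u(0)|\le C\|J\|$. Next multiply Eq.\ (\ref{ode}) by
$h\,dz$ and integrate along the interface. The term in $\mu$ vanishes by Eq.\
(\ref{norm}), and the term in $G$ by Cauchy's theorem. What remains is
$b\int x_wh\,dw=-i\int u[Uh'-(ah'')']\,dw$. The bracket is at most
$C/(1+\tau^2)$, so
\begin{equation}\label{small}
|u(0)|+|b|\le C\|J\| .
\end{equation}
Finally, with $q=\ln s$ and $m=z_w/s$, the average of Eq.\ (\ref{cauchy}) over
the two banks is the principal value integral
\begin{equation}\label{A}
A=\frac{u(0)}{z_w}+\frac1{\pi m(q)}\,{\rm PV}\!\!\int_0^\infty
\frac{m(\tilde q)J(\tilde q)}{\sinh(q-\tilde q)}\,d\tilde q .
\end{equation}

We need three facts about $\alpha$ and $\beta$. Let $y_0$ be the height of the
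point $s_0$, and note that $\partial_y=(1-s^2)\partial_s/(2z_w)$ on the walls.
First, by Eq.\ (\ref{a}), both coefficients have uniformly bounded derivatives
for $y\le y_0+2$.

Second, $\beta\ge0$. It vanishes for $y\ge y_0$, where $a$ is real. For any
fixed $d>0$ and small $\gamma$, it is bounded below on $y\le y_0-d$ by Eq.\
(\ref{a}). Close to $y_0$ we use $a=-2p/\partial_yS'$, which gives
\begin{equation}
\tfrac12\beta\,|\partial_yS'|^2=\rho\,\re\partial_yS'+2\lambda\gamma\,\rho_{yy}\re P .
\end{equation}
There $\re\partial_yS'>0$, $\re P>0$ and $\rho_{yy}\ge0$, the last because of
the form of $\rho_0$ at its edge. So both terms are nonnegative.

Third, there is a $y_1<y_0$, with $y_0-y_1$ independent of $\gamma$, such that
\begin{equation}\label{mono}
\alpha\ge c>0,\qquad \alpha_y\ge\tfrac78\alpha\qquad\text{for } y\ge y_1 .
\end{equation}
This is where $s_0$ is chosen. At $\gamma=0$,
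\begin{equation}
\partial_y\ln\re a_0=\frac{s}{z_w}-\frac{s^2-1}{2z_w}
\left[\frac{3\nu}{1+\nu s}+\partial_s\ln\re P_0\right],
\end{equation}
which tends to 1 as $s\to1$. Start from a profile $\rho_0$ with its edge at 1
and as close to $(\xi^2-1)^{-1/2}$ as required, and slide the edge slightly to
the right. On a fixed interval to the right of $s=1$, the function $\re P_0$
stays bounded below and bounded in $C^1$. So the expression above exceeds $0.9$
on an interval $1<s<s_1$ that does not shrink as $s_0\to1$. We fix $s_0<s_1$,
and Eq.\ (\ref{mono}) follows for small $\gamma$.

We can now estimate the growth rate. Multiply Eq.\ (\ref{wall}) by
$e^{y/4}\bar J$, integrate, and take the real part. The use of an exponential
weight to extract damping from transport and dispersion is borrowed from the
theory of the Korteweg-de Vries equation \cite{kdv}. Since $\|\rho_y\|\le C$,
Eq.\ (\ref{small}) gives
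\begin{equation}\label{energy}
\re\mu\,\|J\|^2\le\left(-\frac U8+C\gamma\right)\|J\|^2+\gamma(I_\alpha+I_\beta),
\end{equation}
where
\begin{align}
I_\alpha&=\int e^{y/4}\left[\left(\frac{3\alpha}8-\frac{\alpha_y}2\right)|J_y|^2
-\frac1{32}\left(\alpha_y+\frac\alpha4\right)|J|^2\right]dy,\\
I_\beta&=-\re\int(e^{y/4}\bar J)_{yy}\,\beta A_y\,dy .
\end{align}
We claim that $I_\alpha+I_\beta\le C\|J\|^2$. Let $j=\chi e^{y/8}J$, where the
smooth cutoff $\chi$ equals 1 for $y\le y_0+1$ and 0 for $y\ge y_0+2$. Write
$\|\cdot\|_m$ for the norm in $H^m$. By Eq.\ (\ref{mono}), the integrand of
$I_\alpha$ is at most $-\alpha e^{y/4}|J_y|^2/16$ for $y\ge y_1$. Therefore
\begin{equation}\label{Ia}
I_\alpha\le-c_1\|j\|_1^2+C\|j\|^2_{H^1(y<y_1)}+C\|J\|^2,\qquad c_1>0 .
\end{equation}

For $I_\beta$ we use Eq.\ (\ref{A}). Convolution with $1/(\pi\sinh q)$ has the
symbol $-i\tanh(\pi k/2)$, and the weight $e^{y/8}$ shifts $k$ off the real
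axis by less than $1/4$. For $y\le y_0+2$, the change of variable from $q$ to
$y$ reverses orientation and has bounded derivatives, as does its inverse.
Hence $e^{y/8}A=Kj+R$ for $y\le y_0$. Here $K$ is a pseudodifferential operator
of order zero with principal symbol $i\,{\rm sgn}\,k$. The remainder $R$ comes
from $u(0)$ and from $(1-\chi)J$, on which the kernel is smooth, and its $H^3$
norm on $y\le y_0$ is at most $C\|J\|$. It follows that
\begin{equation}
I_\beta\le-\re\langle Q_\beta j,j\rangle+C\|J\|^2,\qquad
Q_\beta=(\partial_y-\tfrac18)^2\,\beta\,(\partial_y-\tfrac18)K .
\end{equation}
The operator $Q_\beta$ is linear in $\beta$ and has principal symbol
$\beta|k|^3$. Split $\beta=\beta_1+\omega^2$, with $\omega=\psi\sqrt\beta$. The
smooth cutoff $\psi$ falls from 1 at $y_0-2d$ to 0 at $y_0-d$, and
$y_0-2d>y_1$. Because $\beta$ vanishes to all orders at $y_0$ and has uniformly
bounded derivatives, every $C^N$ norm of $\beta_1\ge0$ tends to zero with $d$,
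uniformly in $\gamma$. The sharp G{\aa}rding inequality \cite{hormander} states
that an operator of order three with nonnegative principal symbol is bounded
below by $-C\|j\|_1^2$, with $C$ controlled by finitely many seminorms of the
symbol. We may thus fix $d$ so that
\begin{equation}
\re\langle Q_{\beta_1}j,j\rangle\ge-\tfrac12c_1\|j\|_1^2 .
\end{equation}
For the other piece, the symbol expansion gives
$Q_{\omega^2}=\omega(1-\partial_y^2)^{3/2}\omega+\omega R_2+R_1$, where $R_2$
and $R_1$ have orders 2 and 1. Hence
\begin{equation}
\re\langle Q_{\omega^2}j,j\rangle\ge\tfrac12\|\omega j\|_{3/2}^2-C\|j\|_{1/2}^2 .
\end{equation}
Since $\omega$ is bounded below for $y<y_1$, interpolation bounds the middle
term of Eq.\ (\ref{Ia}) by $\frac12\|\omega j\|_{3/2}^2+C\|J\|^2$. Adding these
estimates and interpolating once more,
\begin{equation}
I_\alpha+I_\beta\le-\tfrac12c_1\|j\|_1^2+C\|j\|_{1/2}^2+C\|J\|^2\le C'\|J\|^2,
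\end{equation}
as claimed. Equation (\ref{energy}) now reads
$\re\mu\,\|J\|^2\le(-U/8+C\gamma)\|J\|^2$. For small $\gamma$ and
$\re\mu\ge-U/10$ this forces $J=0$. Equations (\ref{cauchy}) and (\ref{small})
then give $Y=0$ and $b=0$, which completes the proof of (ii).

The proof shows how a vanishingly small cutoff produces a finite relaxation
rate. At $\gamma=0$, Eq.\ (\ref{wall}) is solved by $J=e^{\mu y/U}$ for every
$\mu$, since nothing restricts what is carried in from far ahead. The capillary
coefficient grows like $\gamma e^y$, so for any $\gamma>0$ it eventually
dominates and shuts off this supply. The remaining disturbance is swept down
the tail at the finger speed. It also shows why we rounded the edge of the
density. The limiting boundary condition is
$p\propto P_0\,y_{xx}/(1+\delta+y_x^2)$, with $P_0$ regular at $y_x^2=-\nu^2$.
The singularity sits where it does in Ref.\ \cite{kl}, but it is a simple pole
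rather than a branch point. As a result the finger is a uniformly small
perturbation of the Saffman-Taylor solution throughout $D$, in the relative
sense of Eq.\ (\ref{S}), and no nonlinear inner problem has to be solved.

Several questions remain open. We have treated stiffnesses arbitrarily close to
$\sigma_\delta$, adjusted at order $\gamma$, and not $\sigma_\delta$ itself. We
have not considered antisymmetric perturbations or excluded other steady
fingers. Our stability result is linear, and it gives no bound on the prefactor
$C_\gamma$, which should be exponentially large because disturbances are
amplified as they leave the tip \cite{stab}. It is therefore consistent with
the small basin of attraction and the tip splitting discussed in Ref.\
\cite{kl}. It does settle which widths a vanishing surface tension can make
linearly stable against symmetric disturbances: all of them, including those
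above $1/2$. No rule that ignores the form of the cutoff can tell which of
these fingers will be stable.

\end{document}
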